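\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\GM}[1]{\mathbb{GM}\left[#1\right]}
\newcommand{\HM}[1]{\mathbb{HM}\left[#1\right]}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\CDF}{\mathrm{CDF}}

\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Optimal Heterogeneity in Risk Aversion:\\ A Proof by the AM--GM Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heller and Nehama characterized the distributions of risk preferences that maximize a population's long-run growth under aggregate risk. In such a population the certainty equivalents of a lottery fill the interval between its harmonic and arithmetic means, and each quantile solves a harmonic-mean equation. This note proves their theorem by writing down the optimal distribution in parametric form and verifying it with the inequality of arithmetic and geometric means. The proof takes no derivatives and needs no comparative statics for an implicit equation. It also covers lotteries that may yield no offspring.
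\end{abstract}

\section{Introduction}

A population exposed to aggregate risk grows at the geometric mean of its average number of offspring (\citealp{robson}). It may therefore grow fastest when some members take a risk and the others avoid it (\citealp{cohen}). \citet{hn} show that differences in risk aversion can produce the best split in every choice between a safe and a risky alternative. Their main result (their Theorem~2) identifies the preference distributions that do so.

Their proof differentiates the logarithm of the growth rate twice, examines the derivative at both endpoints, and converts the first-order condition into a harmonic-mean equation. This determines the optimal share only implicitly. A further argument is then needed to show that the share is continuous and strictly monotone in the safe payoff.\footnote{The maximization is the portfolio problem of \citet{kelly}, for which \citet{mz} obtain the arithmetic and harmonic thresholds by the same calculus. I know of no other proof of the theorem on preference distributions.}

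The proof given here solves for all safe payoffs at once. Any interior mixture of a lottery $\y$ with a positive constant is proportional to $\y+t$ for some $t>0$. One can start from $t$ and ask which problem has this mixture as its solution. The answer is explicit: the safe payoff is the mean of $\y$ under weights proportional to $1/(\y+t)$, and the share that takes it is $\E{t/(\y+t)}$. For example, if $\y$ is equally likely to be 1 or 5, these two numbers are
\[
\frac{3t+5}{t+3}\qquad\text{and}\qquad\frac{t(t+3)}{(t+1)(t+5)}.
\]
At $t=1$ the safe payoff is 2 and a third of the agents take it, as in Heller and Nehama's opening example. As $t$ varies, the pair traces the optimal distribution function of certainty equivalents, from $(5/3,0)$ to $(3,1)$.

Both ingredients of the argument are known. The optimality test (Fact~\ref{fact:test}) is the easy half of the standard criterion for log-optimal portfolios (\citealp{bc}; \citealp[Chapter~16]{ct}), known in biology as the relative-fitness condition (\citealp{mcnamara,bl}). The parametrization occurs in matrix analysis and in free probability.\footnote{The weighted mean equals $\HM{\y+t}-t$, the scalar resolvent average of \citet{bmw}, who show that it runs from the harmonic to the arithmetic mean. Both functions of $t$, and their limits, appear in the analysis of the $S$-transform by \citet{hm}, which follows \citet{hl}. See Section~\ref{sec:discussion}.} The contribution of this note is to combine them. Everything used from either source is proved below.

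\paragraph{Highlights of the Model}
The model is Heller and Nehama's. Each agent in a continuum chooses between a sure number of offspring and a lottery whose outcome is common to all who take it. Agents follow their own preferences, and a distribution of preferences is judged by the growth that results.

\paragraph{Main Results}
Theorem~\ref{thm:share} gives the optimal share explicitly. Theorem~\ref{thm:main}, which is Heller and Nehama's characterization, is read off from that formula. Corollary~\ref{cor:monotone} recovers their unique monotone optimal distribution. The only tools are the inequality of arithmetic and geometric means (AM--GM) and the intermediate value theorem.

\paragraph{Structure}
Section~\ref{sec:model} sets up the notation and Section~\ref{sec:results} contains the proofs. Section~\ref{sec:discussion} compares them with earlier arguments, and Section~\ref{sec:conclusion} concludes.

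\section{Model}\label{sec:model}

A \emph{safe alternative} is a number $\mu\geq0$. A \emph{risky alternative}, or lottery, is a nonnegative random variable $\y$ with finite support. It is \emph{degenerate} if it is constant. Write $p_0=\Pr[\y=0]$. The geometric and harmonic means are $\GM{\y}=\exp\E{\ln\y}$ and $\HM{\y}=1/\E{1/\y}$, and both are zero when $p_0>0$. By AM--GM, $\HM{\y}\leq\GM{\y}<\E{\y}$ for nondegenerate $\y$.

\paragraph{Growth rate}
When a share $\alpha\in[0,1]$ takes the lottery, the growth rate is
\[
gr_\alpha(\y,\mu)=\GM{\alpha\y+(1-\alpha)\mu}.
\]
Let $\alpha^\star(\y,\mu)$ be the maximizing share. Call $(\y,\mu)$ a \emph{tie} if $\y\equiv\mu$ or if $\mu=0<p_0$. In a tie all shares give the same growth rate, and as a notational convention $\alpha^\star(\y,\mu)=\Pr[\y>\mu]$. Thus for degenerate $\y$, where $gr_\alpha$ is linear in $\alpha$, the share $\alpha^\star$ is 1 if $\y>\mu$ and 0 otherwise.

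\paragraph{Preferences}
A preference over lotteries is \emph{regular} if it ranks constants by size and makes every lottery $\y$ indifferent to some constant $\CE(\y)$, its \emph{certainty equivalent}. An agent takes $\y$ over $\mu$ iff $\CE(\y)>\mu$. A distribution $\Phi$ of regular preferences induces a distribution $\Phi_{\y}$ of $\CE(\y)$, so the share taking the lottery is
\begin{equation}\label{eq:choice}
\alpha_\Phi(\y,\mu)=1-\CDF_{\Phi_{\y}}(\mu).
\end{equation}
The distribution $\Phi$ is \emph{optimal} if this share maximizes the growth rate for every $\y$ and $\mu$.

For $\lambda\in(0,1)$, a \emph{$\lambda$-median} of $\Phi_{\y}$ is a point with mass at least $\lambda$ weakly below it and at least $1-\lambda$ weakly above it. It is unique when the support is an interval.

\paragraph{Risk aversion}
One preference is \emph{at least as risk averse} as another if it gives every lottery a weakly lower certainty equivalent. The distribution $\Phi$ is \emph{monotone} if it is concentrated on a set of preferences any two of which are comparable in this way.

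\section{Results}\label{sec:results}

A mixture is optimal if neither alternative has expected fitness above one relative to it.

\begin{fact}\label{fact:test}
Let $\y$ be nondegenerate, $\beta\in[0,1]$, and $\z=\beta\y+(1-\beta)\mu$. If $\z>0$, $\E{\y/\z}\leq1$ and $\E{\mu/\z}\leq1$, then $\beta$ is the unique maximizer of the growth rate.
\end{fact}

\begin{proof}
For $\alpha\neq\beta$, the ratio $(\alpha\y+(1-\alpha)\mu)/\z$ has mean at most 1 and is not identically 1. By AM--GM its geometric mean, which is $gr_\alpha/gr_\beta$, is less than 1.
\end{proof}

For nondegenerate $\y$ and $t>0$, define
\begin{equation}\label{eq:curve}
\ell(t)=\E{\frac{t}{\y+t}}\in(0,1),\qquad
m(t)=\frac{\E{\y/(\y+t)}}{\E{1/(\y+t)}}=\frac{t\,(1-\ell(t))}{\ell(t)}.
\end{equation}
The first theorem is Heller and Nehama's Theorem~1 together with an explicit solution, part~3.

\begin{thm}\label{thm:share}
Let $\y$ be nondegenerate, and suppose that $(\y,\mu)$ is not a tie.
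\begin{enumerate}
\item The maximizer $\alpha^\star(\y,\mu)$ is unique.
\item It equals $0$ iff $\mu\geq\E{\y}$, and it equals $1$ iff $\mu\leq\HM{\y}$.
\item The functions $\ell$ and $m$ are continuous increasing bijections from $(0,\infty)$ onto $(p_0,1)$ and $(\HM{\y},\E{\y})$, respectively, and
\[
\alpha^\star(\y,m(t))=1-\ell(t).
\]
\item If $\HM{\y}<\mu<\E{\y}$, then $\alpha^\star(\y,\mu)$ is the only $\beta\in(0,1]$ with $\HM{1-\beta+\beta\y/\mu}=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Fact~\ref{fact:test} applies with $\beta=0$ if $\mu\geq\E{\y}$, and with $\beta=1$ if $\mu\leq\HM{\y}$ (here $\y>0$, as there is no tie). If $\mu=m(t)$, it applies with $\beta=1-\ell(t)=\E{\y/(\y+t)}$. Indeed, \eqref{eq:curve} gives $(1-\beta)\mu=\beta t$, so
\begin{equation}\label{eq:key}
\z=\beta(\y+t)\qquad\text{and}\qquad\E{\mu/\z}=\E{\y/\z}=1.
\end{equation}

Both $\ell$ and $m$ are continuous, and $\ell$ increases strictly from $p_0$ to 1. The value $m(t)$ determines the unique maximizer $1-\ell(t)$, and hence determines $t$. So $m$ is injective and, being continuous, strictly monotone. As $t\to\infty$, the ratios of the weights $1/(\y+t)$ tend to 1, so $m(t)\to\E{\y}$. As $t\to0$, $m(t)\to\HM{\y}$: substitute $t=0$ if $p_0=0$, and use $m(t)\leq t/p_0$ otherwise. Hence $m$ increases onto $(\HM{\y},\E{\y})$, and every $\mu$ falls under exactly one of the three cases. This proves parts 1--3.

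The equation in part 4 says that $\z>0$ and $\E{\mu/\z}=1$, which holds at $\alpha^\star$ by \eqref{eq:key}. For any solution $\beta\in(0,1]$, the identity $\beta\,\E{\y/\z}+(1-\beta)\,\E{\mu/\z}=1$ gives $\E{\y/\z}=1$, so $\beta=\alpha^\star$ by Fact~\ref{fact:test}.
\end{proof}

The main theorem now follows.

\begin{thm}[\citealp{hn}]\label{thm:main}
A distribution $\Phi$ of regular preferences is optimal iff
\begin{equation}\label{eq:cdf}
\CDF_{\Phi_{\y}}(x)=1-\alpha^\star(\y,x)\qquad\text{for every lottery $\y$ and every $x\geq0$.}
\end{equation}
The right-hand side is always a distribution function. If $\Phi$ is optimal and $\y$ is nondegenerate, then:
\begin{enumerate}
\item $\Phi_{\y}$ has support $[\HM{\y},\E{\y}]$.
\item For $p_0<\lambda<1$, the $\lambda$-median of $\Phi_{\y}$ is the only $x>0$ satisfying
\begin{equation}\label{eq:median}
\HM{\lambda+(1-\lambda)\,\y/x}=1.
\end{equation}
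For $0<\lambda\leq p_0$, the $\lambda$-median is $0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $F(x)=1-\alpha^\star(\y,x)$. For degenerate $\y$ this is the distribution function of a point mass. Otherwise, by Theorem~\ref{thm:share}, $F$ is 0 below $\HM{\y}$ and $p_0$ at $\HM{\y}$. It then increases strictly and continuously, as $\ell\circ m^{-1}$, until it reaches 1 at $\E{\y}$, and it stays there. So $F$ is a distribution function with the support in part~1.

By \eqref{eq:choice}, $\Phi$ is optimal iff \eqref{eq:cdf} holds outside ties. Each $\y$ has at most one tie and both sides are right-continuous, so \eqref{eq:cdf} then holds everywhere.

If $p_0<\lambda<1$, write $\lambda=\ell(t)$. The $\lambda$-median is $x=m(t)$, and \eqref{eq:median} is the identity $\E{\mu/\z}=1$ in \eqref{eq:key}. There is no other solution, because the left side of \eqref{eq:median} is strictly decreasing in $x$. If $0<\lambda\leq p_0$, then $F(0)=p_0\geq\lambda$, so the $\lambda$-median is 0.
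\end{proof}

\begin{cor}\label{cor:monotone}
There is exactly one monotone optimal distribution. In it, agents are indexed by a uniform $a\in[0,1]$, and Agent~$a$ values a nondegenerate lottery at
\[
\CE_a(\y)=
\begin{cases}
\HM{\y} & a\leq p_0,\\
m(\ell^{-1}(a)) & p_0<a<1,\\
\E{\y} & a=1.
\end{cases}
\]
This value is continuous in $a$, and strictly increasing in $a$ when $p_0=0$.
\end{cor}

\begin{proof}
With $\CE_a(\mu)=\mu$ for constants, each $\CE_a$ represents a regular preference. By Theorem~\ref{thm:share}, $a\mapsto\CE_a(\y)$ is continuous, and strictly increasing on $[p_0,1]$. It is the quantile function of $1-\alpha^\star(\y,\cdot)$, so the population is monotone and satisfies \eqref{eq:cdf}.

Conversely, let $\Phi$ be monotone and optimal. Fix a nondegenerate $\y'>0$ and give each agent the rank $a=\CDF_{\Phi_{\y'}}(\CE(\y'))$. Ranks are uniform, since this distribution function is continuous. By monotonicity, an agent of lower rank values every lottery weakly less. So for every $\y$, the certainty equivalent of an agent of rank $a\in(0,1)$ is the $a$-median of $\Phi_{\y}$, which is $\CE_a(\y)$.
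\end{proof}

\begin{rem}
For strictly positive lotteries $p_0=0$, and Theorem~\ref{thm:main} is the published statement. That statement asserts \eqref{eq:median} for all $\lambda\in(0,1)$, so it needs the qualification above when zero is a possible outcome. If $\y$ is nondegenerate and $0<\lambda\leq p_0$, then $\E{(\lambda+(1-\lambda)\y/x)^{-1}}>p_0/\lambda\geq1$ for every $x>0$, and \eqref{eq:median} has no solution. In the same case a mass $p_0$ of agents must share the certainty equivalent 0. This is why monotonicity is defined here by weak comparisons, where Heller and Nehama use strict ones.
\end{rem}

\section{Discussion}\label{sec:discussion}

\paragraph{Comparison with the original proof}
Three parts of the original argument are no longer needed.
\begin{enumerate}
\item \emph{The calculus of the growth rate.} The two derivatives, strict concavity and the endpoint conditions are replaced by the two-sentence proof of Fact~\ref{fact:test}. A sufficient condition is enough because the maximizer is exhibited.
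\item \emph{The conversion of the first-order condition.} The harmonic-mean equation is the identity \eqref{eq:key} that certifies optimality, so it needs no separate derivation.
\item \emph{The dependence of an implicit root on the safe payoff.} The functions in \eqref{eq:curve} are rational, so continuity is immediate. Strict monotonicity follows from uniqueness of the maximizer, with no computation.
\end{enumerate}

\paragraph{The same curve in free probability}
Let $\psi(u)=\E{u\y/(1-u\y)}$ for $u<0$. The $S$-transform of a nondegenerate $\y$ is defined by $S(\psi(u))=u(1+\psi(u))/\psi(u)$. Taking $u=-1/t$ gives $\psi(u)=\ell(t)-1$ and $S(\ell(t)-1)=1/m(t)$. Hence $\CE_a(\y)=1/S(a-1)$ for $p_0<a<1$. These are the quantiles of the limit in the free multiplicative law of large numbers (\citealp{tucci}; \citealp[Theorem~2]{hm}), so that limit equals the optimal $\Phi_{\y}$. Haagerup and M\"oller prove that $S$ is strictly monotone by differentiating and symmetrizing a double integral. The injectivity argument in Theorem~\ref{thm:share} takes the place of that calculation as well.

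\section{Conclusion}\label{sec:conclusion}

In a growth-optimal population, the distribution function of a lottery's certainty equivalents is the curve $t\mapsto(m(t),\ell(t))$. The AM--GM inequality verifies each point of the curve, and its two ends lie at the harmonic and arithmetic means. Heller and Nehama's descriptions of the support, the quantiles and the monotone optimal population all follow from this formula.

\end{document}
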